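\documentclass[11pt]{article}

\usepackage{times}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\opt}{\textrm{\sc OPT}}
\newcommand{\eps}{\epsilon}
\newcommand{\ssf}{\textbf{SSF}}
\newcommand{\ssfw}{\textbf{SSF-W}}
\newcommand{\ssfl}{\textbf{SSF-L}}
\newcommand{\cj}{\mathcal{J}}

\begin{document}

\title{The Optimal Competitive Ratio for Maximum Delay Factor\\ in Broadcast Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study online pull-based broadcast scheduling, where one transmission of a page serves all requests waiting for it. The objectives are maximum delay factor, maximum weighted response time and maximum weighted delay factor. The online server has speed $1+\eps$ and the offline optimum has speed $1$. The best competitive ratio previously known was $O(1/\eps^2)$. Let $\varphi=(1+\sqrt5)/2$. We prove the following for all three objectives.
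\begin{itemize}
\item There is a deterministic $(\varphi+o(1))/\eps$-competitive algorithm for pages of arbitrary sizes. On unit-sized pages it is non-preemptive, and in that standard setting no deterministic algorithm has a smaller leading constant.
\item Randomization lowers the constant to at most $1/\ln 2$, and knowing the optimal value lowers it to $1$. No algorithm has ratio below $1/\eps-2$, even with randomization, preemption and knowledge of the optimal value. So the optimal ratio is $\Theta(1/\eps)$ in all of these settings.
\item A version of our algorithm has no parameter depending on $\eps$ and is $O(1+1/\eps)$-competitive for every $\eps>0$, but it uses the speed of the optimum. This is unavoidable: no deterministic non-preemptive algorithm is competitive against every server slower than its own.
\end{itemize}
\end{abstract}

\section{Introduction}

In pull-based broadcast scheduling a server holds a collection of pages, and requests for them arrive over time. A transmission of a page satisfies every request for that page that has arrived by the time the transmission begins. A scheduler can therefore save work by holding a request back until others join it. The online problem is to decide how long to wait.

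We consider objectives that measure the worst delay of a request relative to its urgency. Request $j$ arrives at time $a_j$ with a \emph{slack} $S_j>0$, the length of time until its deadline. If it is satisfied at time $f_j$, its \emph{delay factor} is $\max\{1,(f_j-a_j)/S_j\}$. If it has a weight $w_j>0$, its \emph{weighted response time} is $w_j(f_j-a_j)$, and its \emph{weighted delay factor} is $w_j$ times its delay factor. In each case we minimize the maximum over all requests. Chang, Erlebach, Gailis and Khuller \cite{CEGK} introduced the delay factor. Chekuri and Moseley \cite{CM} showed that online algorithms are $\Omega(n)$-competitive for it with $n$ unit-sized pages. The problem is therefore studied with resource augmentation \cite{KP}: an algorithm is \emph{$s$-speed $c$-competitive} if its cost on a server of speed $s$ is at most $c$ times the optimal cost on a server of speed $1$.

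Chekuri and Moseley \cite{CM} gave an $O(1/\eps^2)$-competitive algorithm, \ssfw, that needs speed $2+\eps$ for unit-sized pages and $4+\eps$ for arbitrary sizes. Chekuri, Im and Moseley \cite{CIM09} reduced these speeds to $1+\eps$ and $2+\eps$, with the same ratio, and treated the weighted objectives. To our knowledge their journal paper \cite{CIM12} brings the speed for arbitrary sizes down to $1+\eps$, and no ratio better than $O(1/\eps^2)$ has been obtained since, even for unit-sized pages. In these papers unit-sized pages are transmitted non-preemptively, and pages of different sizes may be preempted.

Our first result improves the ratio by a factor of order $1/\eps$. Throughout, let
\[
\varphi=\frac{1+\sqrt5}{2},\qquad h(\eps)=\frac1\eps+3+2\sqrt{1+\frac1\eps}.
\]
Thus $h(\eps)=(1+o(1))/\eps$ as $\eps\to0$. All theorems below hold for each of the three objectives.

\begin{theorem}\label{thm:upper}
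For every $\eps>0$ there is a deterministic $(1+\eps)$-speed $\varphi\, h(\eps)$-competitive algorithm for broadcast scheduling with arbitrary page sizes. For unit-sized pages the algorithm is non-preemptive.
\end{theorem}

Both the order $1/\eps$ and the constant $\varphi$ are best possible.

\begin{theorem}\label{thm:lower}
For $0<\eps\le1$, every deterministic non-preemptive algorithm with speed $1+\eps$ has competitive ratio at least $(1-5\eps^{1/3})\,\varphi/\eps$. This holds for unit-sized pages and only three distinct slacks.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:upper} also holds when pages consist of unit-sized packets and a transmission can be interrupted only between packets. In that model the optimal deterministic ratio is thus $(\varphi+o(1))/\eps$ for arbitrary page sizes. If a transmission can be interrupted at any instant, Theorem~\ref{thm:lower} does not apply, and our results place the leading constant between $1$ and $\varphi$.
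\end{remark}

The factor $\varphi$ is exactly the price that a deterministic algorithm pays for not knowing the optimal value. Randomization avoids part of this price, since $1/\ln2<1.443$. Randomized algorithms are judged by their expected cost against an oblivious adversary.

\begin{theorem}\label{thm:random}
Let the online server have speed $1+\eps$.
\begin{enumerate}
\item[(a)] There is a randomized $h(\eps)/\ln 2$-competitive algorithm.
\item[(b)] If the optimal value is given in advance, there is a deterministic $h(\eps)$-competitive algorithm.
\item[(c)] Every algorithm has competitive ratio at least $1/\eps-2$ on unit-sized pages, even if it is randomized, may preempt, and is given the optimal value.
\end{enumerate}
Parts (a) and (b) hold for arbitrary page sizes, and without preemption for unit-sized pages.
\end{theorem}

\smallskip\noindent
{\bf Dependence on the Speed:}
\ssfw\ has a parameter that must be tuned to $\eps$, and both \cite{CM} and \cite{CIM09} ask whether this dependence can be removed. The question has two readings. In the first, the algorithm may know how fast the optimum transmits. In the second, it knows only its own server and must compete with every slower one. The second reading is the relevant one for rules such as \ssfw\ with a fixed parameter, whose decisions do not depend on the unit of time. For deterministic non-preemptive algorithms the two readings have opposite answers.

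\begin{theorem}\label{thm:oblivious}
\begin{enumerate}
\item[(a)] There is a single deterministic algorithm, with no parameter depending on $\eps$, that is $(1+\eps)$-speed $\varphi(5+2/\eps)$-competitive for every $\eps>0$, in the settings of Theorem~\ref{thm:upper}.
\item[(b)] Fix a server and a deterministic non-preemptive algorithm for unit-sized pages on it. For some $\eps>0$, the algorithm has no finite competitive ratio against the optimum on a server that is slower by a factor $1+\eps$.
\end{enumerate}
\end{theorem}

Our algorithm keeps two ideas from \cite{CM,CIM09}. A request waits for a multiple of its slack before it may trigger a broadcast, so that the optimum cannot merge it with a later request. Triggered broadcasts are then scheduled by shortest slack first (\ssf). The difference lies in the waiting threshold. \ssfw\ sets it to a fraction of the largest current delay factor. We set it in proportion to the largest \emph{volume} of pending work seen so far, measured relative to slack on a simulated server of speed $1$. Once the threshold reaches the optimal value, no more work is wasted and this volume can grow only a little further. The threshold therefore never exceeds $\varphi$ times the optimal value. To handle different page sizes without losing speed, we let only the most urgent request for a page trigger a broadcast.

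\medskip\noindent
{\bf Other Related Work:}
For unweighted maximum response time, FIFO is $2$-competitive without extra speed \cite{BM,CEGK,CIM09}, the factor $2$ is tight \cite{CEGK,CGI}, and the offline problem with unit-sized pages has a PTAS \cite{IS}. For average response time, $(1+\eps)$-speed algorithms with a ratio depending only on $\eps$ are given in \cite{IM,BKN}. In unicast scheduling, where requests cannot share service, \ssf\ is $(1+\eps)$-speed $1/\eps$-competitive for maximum delay factor \cite{CM}, and Lemma~\ref{lem:queue} below uses the same busy-interval argument. Maximum weighted flow time on related machines is studied in \cite{ABFGK}. The random offset behind Theorem~\ref{thm:random}(a) is the standard device of randomized doubling \cite{CK}. Our lower bounds build on the device of requesting a page again just after it is broadcast and finishing with a stream of urgent requests, which underlies the lower bounds for speed $1$ in \cite{KPV,CM}.

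\medskip\noindent
{\bf Organization:}
Section~\ref{sec:upper} proves all the upper bounds with one analysis. Sections~\ref{sec:det}, \ref{sec:rand} and~\ref{sec:speed} prove Theorems~\ref{thm:lower}, \ref{thm:random}(c) and~\ref{thm:oblivious}(b), respectively.

\medskip\noindent
{\bf Notation:}
Request sequences are finite. Page $p$ has size $\ell_p$, and transmitting it at speed $s$ takes time $\ell_p/s$. We use the sequential model \cite{EP}, in which a client must receive a whole transmission from its beginning. In the \emph{preemptive model} a transmission can be interrupted at any time, and later resumed or abandoned. In the \emph{packet model} sizes are integers and interruptions occur only between unit packets. Non-preemptive scheduling of unit-sized pages is a special case of the packet model.

The \emph{value} of a schedule is $Z=\max_j (f_j-a_j)/S_j$, and $Z^*$ is the least value at speed $1$. Each of the three objectives has the form $\max\{C,Z\}$, where $C$ does not depend on the schedule. For delay factor, take $C=1$. For weighted response time, take $C=0$ and $S_j=1/w_j$. For weighted delay factor, take $C=\max_j w_j$ and replace $S_j$ by $S_j/w_j$. Hence a bound $Z\le cZ^*$ with $c\ge1$ gives ratio $c$ for all three. Our upper bounds allow arbitrary positive slacks.

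\section{Minimizing Maximum Delay Factor and Weighted Response Time}\label{sec:upper}

\subsection{The Algorithm}

We call the algorithm \ssfl\ (Shortest Slack First with Load-based waiting). It is specified by a number $\beta>1$ and a nondecreasing function $g:(0,\infty)\to(0,\infty)$. For Theorem~\ref{thm:upper} we will take $g(y)=y/\varphi$. A \emph{class} is an integer power of $\beta$. The class $\sigma_j$ of request $j$ is the smallest class that is at least $S_j$, so $S_j\le\sigma_j<\beta S_j$.

The algorithm groups requests into \emph{jobs}. A job is one full transmission of a page, and it has a class and a release time. A request is \emph{uncovered} until it is assigned to a job. Each page with uncovered requests has one of them as its \emph{leader}. For a class $\sigma$, define:
\begin{itemize}
\item $A_\sigma(I)$, the total size of the jobs of class at most $\sigma$ released during the interval $I$;
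\item $V_\sigma(t)=\max_{u\le t}\{A_\sigma([u,t])-(t-u)\}$, the backlog that these jobs would create on a server of speed $1$;
\item $U_\sigma(t)$, the total size of the pages whose leader at time $t$ has class at most $\sigma$.
\end{itemize}
The \emph{load} is
\[
M(t)=\max_{t'\le t}\ \max_{\sigma}\ \frac{V_\sigma(t')+U_\sigma(t')}{\sigma}.
\]
Only the classes of requests that have already arrived matter in this maximum.

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\begin{center}\textbf{Algorithm}: \ssfl\end{center}
At each time $t$, do the following in order.
\begin{enumerate}
\item Process the requests arriving at $t$ one by one. A new request becomes the leader of its page if the page has no leader, or if its class is strictly smaller than that of the current leader.
\item Set the threshold $\theta(t)=g(M(t))$.
\item Every leader $j$ with $t-a_j\ge\theta(t)\sigma_j$ \emph{fires}. This releases a job of class $\sigma_j$ for its page. The job covers all uncovered requests for that page, and the page is left without a leader.
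\item Transmit the unfinished job of smallest class, breaking ties by release time and then by page. In the packet model, first finish the packet in progress.
\end{enumerate}
\end{minipage}}
\end{center}

All quantities at time $t$ refer to the state after Step 3. A firing moves the size of a page from $U_\sigma$ to $V_\sigma$ and leaves their sum unchanged, so $M(t)$ can be computed in Step 2. The sum increases only when requests arrive. Hence $M$ and $\theta$ are nondecreasing, right-continuous step functions; we set both to $0$ before the first arrival. A request can become a leader only on arrival, so every leader has led its page since it arrived. Steps 1--3 do not depend on the speed of the real server.

A job begins after all the requests it covers have arrived, so they are satisfied by the time it finishes. There is no need to keep two partial transmissions of one page. Suppose a job $J'$ begins while a job $J$ for the same page is partly done. Then $J'$ has priority over $J$, finishes first, and also satisfies the requests covered by $J$. The server may abandon $J$ and idle through its remaining turns. In the analysis we treat every job as if it ran to completion.

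\subsection{Bounding the Backlog}

Fix a number $F\ge Z^*$ and a schedule \opt\ of speed $1$ and value at most $F$. The \emph{window} of request $j$ is $[a_j,a_j+F\sigma_j]$. If $j$ asks for page $p$, then \opt\ spends at least $\ell_p$ time on $p$ within this window. For a set $\cj$ of requests, let $\ell(\cj)$ be the sum, over the requests in $\cj$, of the size of the requested page.

We first show that \opt\ must match the work we create once the threshold has reached $F$.

\begin{lemma}\label{lem:pack}
Let $t_0\le t$ and $x\le t$, and suppose $\theta(t_0)\ge F$. Among the requests of class at most $\sigma$ that arrive at or after time $x$, let $\cj$ be those that fire during $[t_0,t]$, and let $\cj'$ be those that are leaders at time $t$. Then
\[
\ell(\cj)\le t-x \qquad\text{and}\qquad \ell(\cj\cup\cj')\le t-x+F\sigma .
\]
\end{lemma}
\begin{proof}
If $j\in\cj$ fires at time $r$, then $r-a_j\ge\theta(r)\sigma_j\ge F\sigma_j$, so its window ends by time $r$. Every later leader of the same page arrives after $r$. Thus any two requests of $\cj\cup\cj'$ for the same page have disjoint windows, and \opt\ does separate work for each of them. The windows of $\cj$ lie in $[x,t]$, and those of $\cj'$ lie in $[x,t+F\sigma]$.
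\end{proof}

Before the threshold reaches $F$, the algorithm may waste work. The next lemma shows that the load accounts for all the consequences of this waste.

\begin{lemma}\label{lem:step}
Let $\Theta>0$ and $t_0\le t$. Suppose that $\theta(t_0)\ge F$, that $M\le\Theta$ at all times before $t_0$, and that $\theta\le\Theta$ at all times before $t$. Then for every class $\sigma$,
\[
V_\sigma(t)\le\Theta\sigma\qquad\text{and}\qquad V_\sigma(t)+U_\sigma(t)\le(\Theta+F)\sigma .
\]
\end{lemma}
\begin{proof}
It suffices to show, for every $u\le t$, that
\begin{equation}\label{eq:goal}
A_\sigma([u,t])\le t-u+\Theta\sigma
\qquad\text{and}\qquad
A_\sigma([u,t])+U_\sigma(t)\le t-u+(\Theta+F)\sigma .
\end{equation}

First let $u\ge t_0$. Consider a request $j$ of class at most $\sigma$ that fires during $[u,t]$ or is a leader at $t$. If $a_j<u-\Theta\sigma$, then $j$ would have fired by time $a_j+\Theta\sigma_j<u$, because the threshold is at most $\Theta$ at that time. So $a_j\ge u-\Theta\sigma$, and Lemma~\ref{lem:pack} with $x=u-\Theta\sigma$ gives \eqref{eq:goal}.

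Now let $u<t_0$. Let $V^-$ and $U^-$ be the left limits of $V_\sigma$ and $U_\sigma$ at $t_0$. Then $V^-+U^-\le\Theta\sigma$, and
\[
A_\sigma([u,t_0))\le t_0-u+V^- .
\]
Consider the requests of class at most $\sigma$ that fire during $[t_0,t]$ or are leaders at $t$. Those that arrived before $t_0$ were leaders just before $t_0$, so their total size is at most $U^-$. For the others we apply Lemma~\ref{lem:pack} with $x=t_0$. This gives
\[
A_\sigma([t_0,t])\le U^-+t-t_0
\qquad\text{and}\qquad
A_\sigma([t_0,t])+U_\sigma(t)\le U^-+t-t_0+F\sigma .
\]
Adding the bound for $[u,t_0)$ gives \eqref{eq:goal}.
\end{proof}

Call a number $\Theta\ge F$ \emph{stable} if
\begin{equation}\label{eq:stable}
g(y)\ge F\ \text{ for all } y>\Theta,\qquad\text{and}\qquad g(\Theta+F)\le\Theta .
\end{equation}

\begin{lemma}\label{lem:invariant}
If $\Theta$ is stable, then $\theta(t)\le\Theta$ and $V_\sigma(t)\le\Theta\sigma$ for all times $t$ and all classes $\sigma$.
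\end{lemma}
\begin{proof}
At any time when $M\le\Theta$, we have $V_\sigma\le\Theta\sigma$ by the definition of $M$, and $\theta\le g(\Theta+F)\le\Theta$. So assume that $M$ exceeds $\Theta$, and let $t_0$ be the first time it does. Then $\theta(t_0)\ge F$ by \eqref{eq:stable}.

Suppose that $M$ exceeds $\Theta+F$, and let $t\ge t_0$ be the first time it does. Before $t$ we have $\theta\le g(\Theta+F)\le\Theta$. Lemma~\ref{lem:step} then gives $V_\sigma(t)+U_\sigma(t)\le(\Theta+F)\sigma$ for all $\sigma$, so $M(t)\le\Theta+F$. This is a contradiction. Hence $M\le\Theta+F$ and $\theta\le\Theta$ at all times, and Lemma~\ref{lem:step} bounds $V_\sigma(t)$ for every $t\ge t_0$.
\end{proof}

\subsection{Bounding the Delay}

Let $\Theta$ be stable, and let the real server have speed $s=1+\eps$. A request first waits to be covered and then waits for its job to finish. We bound these two periods in turn.

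\begin{lemma}\label{lem:cover}
Request $j$ is covered by a job of class at most $\sigma_j$ within time $\Theta\sigma_j\,\beta/(\beta-1)$ of its arrival.
\end{lemma}
\begin{proof}
From the arrival of $j$ until it is covered, its page has a leader of class at most $\sigma_j$. Successive leaders in this period have strictly decreasing classes. By Lemma~\ref{lem:invariant}, a leader of class $\sigma$ fires or is replaced within time $\Theta\sigma$. So the period lasts at most $\Theta\sigma_j(1+\beta^{-1}+\beta^{-2}+\cdots)$.
\end{proof}

\begin{lemma}\label{lem:queue}
A job of class $\sigma$ finishes within time $\Theta\sigma/\eps$ of its release in the preemptive model, and within time $\Theta\sigma/\eps+1$ in the packet model.
\end{lemma}
\begin{proof}
Let the job finish at time $f$. Let $u$ be the smallest time such that, at every time in $[u,f)$, some released job of class at most $\sigma$ is unfinished. Then $u$ is no later than the release of our job, and every job of class at most $\sigma$ that is processed during $[u,f)$ was released at or after $u$.

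In the preemptive model the server works on such jobs throughout $[u,f)$. By Lemma~\ref{lem:invariant},
\[
s(f-u)\le A_\sigma([u,f])\le f-u+V_\sigma(f)\le f-u+\Theta\sigma,
\]
so $f-u\le\Theta\sigma/\eps$.

In the packet model, let $v=f-1/s$ be the time at which the last packet of our job begins. During $[u,v]$ the server works on jobs of class at most $\sigma$, except for at most one unit of work on a packet begun before $u$. The last packet of our job is counted in $A_\sigma([u,v])$ but has not yet been sent. Hence
\[
s(v-u)\le 1+\bigl(A_\sigma([u,v])-1\bigr)\le v-u+\Theta\sigma,
\]
and $f-u\le\Theta\sigma/\eps+1$.
\end{proof}

In the packet model, every request takes \opt\ at least one unit of time, so $1\le FS_j\le\Theta S_j$. Since $\sigma_j<\beta S_j$, the two lemmas show that in both models \ssfl\ has value
\begin{equation}\label{eq:main}
Z\le\Theta\left(\frac{\beta^2}{\beta-1}+\frac\beta\eps+1\right).
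\end{equation}
For $\beta=1+(1+1/\eps)^{-1/2}$, the factor in parentheses equals $h(\eps)$. For $\beta=2$ it equals $5+2/\eps$. It remains to choose $g$.

\begin{proof}[Proof of Theorems~\ref{thm:upper} and~\ref{thm:oblivious}(a)]
Let $g(y)=y/\varphi$ and $F=Z^*$. Then $\Theta=\varphi F$ is stable: $g(y)>F$ for $y>\varphi F$, and $g(\varphi F+F)=\varphi F$ because $\varphi+1=\varphi^2$. Apply \eqref{eq:main} with the first choice of $\beta$ for Theorem~\ref{thm:upper}, and with $\beta=2$ for Theorem~\ref{thm:oblivious}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}(a) and (b)]
Use the first choice of $\beta$. For (b), let $F$ be the given optimal value of the objective, so $F\ge Z^*$, and let $g$ be the constant function $F$. Then $\Theta=F$ is stable.

For (a), choose $\xi$ uniformly from $[0,1)$ and let $G=\{2^{k+\xi}:k\in\mathbb Z\}$. Let $g(y)$ be the smallest point of $G$ that is at least $y/2$. Let $F=Z^*$, and let $\Theta$ be the smallest point of $G$ that is at least $F$. If $y>\Theta$, then $y/2$ exceeds the preceding point $\Theta/2$ of $G$, so $g(y)\ge\Theta\ge F$. Also $(\Theta+F)/2\le\Theta$, so $g(\Theta+F)\le\Theta$. Thus $\Theta$ is stable for every $\xi$, and the competitive ratio for that $\xi$ is at most $h(\eps)\Theta/F$. Since $\log_2(\Theta/F)$ is uniform on $[0,1)$, we have $\mathbb E[\Theta/F]=\int_0^1 2^x\,dx=1/\ln2$.
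\end{proof}

\section{Lower Bound for Deterministic Algorithms}\label{sec:det}

In all our lower bounds, pages have unit size, requests arrive at integer times, slacks are at least $1$, and the algorithm has speed $s=1+\eps$. An algorithm that is $c$-competitive for any of the three objectives satisfies $Z\le c\max\{1,Z^*\}$, and this is the only property we use. (Take weights $1/S_j$ for weighted response time, and unit weights for weighted delay factor.) A page is \emph{new} if it has not been requested before. A \emph{slot} is an interval $[t,t+1)$ with $t$ an integer.

A \emph{stream} of length $T$ starting at $t$ consists of one request with slack $1$ for a new page at each of the times $t,\dots,t+T-1$. A server of speed $1$ can serve each of these requests on arrival. An algorithm that is behind, however, can catch up only at rate $\eps$.

\begin{lemma}\label{lem:stream}
Let $\sigma\ge1$. Suppose that at an integer time $t$, a schedule of speed $1+\eps$ still needs at least $D\ge0$ units of work to satisfy the requests of slack at most $\sigma$ that arrived before $t$. If a stream of length $T\ge D/\eps$ starts at $t$, then the schedule has value $Z\ge D/(\eps\sigma+1)$.
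\end{lemma}
\begin{proof}
If $Z\sigma>T$, then $Z>D/(\eps\sigma)$. Otherwise, consider time $t+Z\sigma$. By then the schedule has satisfied the earlier requests of slack at most $\sigma$. It has also satisfied every stream request that arrived by time $t+Z\sigma-Z$, and there are at least $Z\sigma-Z$ of these. Hence $D+Z\sigma-Z\le(1+\eps)Z\sigma$.
\end{proof}

Now fix a deterministic non-preemptive algorithm. A page is \emph{waiting} at time $t$ if it has a request that arrived at some time $a<t$ and no broadcast of the page began during $[a,t)$. Each waiting page needs one more unit of work. A request is \emph{fresh} if its page is not waiting when it arrives. We never issue two requests for one page at the same time, so the algorithm needs a separate broadcast for each fresh request. The adversary can tell which pages are waiting at $t$ from the requests it issued before $t$. In an interval of length $T$ the algorithm begins at most $sT+1$ broadcasts.

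The construction proceeds in rounds, in each of which the adversary repeatedly requests pages from a small pool. If the algorithm lets the whole pool wait, a stream defeats it at once. If it does not, it broadcasts pool pages again and again. A schedule whose value is larger by a factor $\lambda$ merges these broadcasts, and uses the time saved on requests of large slack. Round $i$ puts the algorithm further behind on such requests by an amount proportional to $\lambda^i$. The two outcomes give leading constants $\lambda$ and $1/(\lambda-1)$, which are equal when $\lambda=\varphi$.

\medskip\noindent
{\bf The parameters.}
Let $N=\lceil\eps^{-1/3}\rceil$ and $\gamma=1-1/N-\eps N^2$. For $\eps\le1$ we have $\gamma\ge1-5\eps^{1/3}$. We may assume $\gamma>0$, so $N\ge2$. Suppose for contradiction that the algorithm is $c$-competitive with $c<\gamma\varphi/\eps$. Since $1/(\varphi-1)=\varphi$, there are a rational $\lambda>1$ close to $\varphi$ and an integer $k\ge1$ such that
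\begin{equation}\label{eq:lambda}
c<\frac{\gamma\lambda}{\eps}\qquad\text{and}\qquad c\lambda^k<\frac\gamma\eps\cdot\frac{\lambda^k-1}{\lambda-1}.
\end{equation}
Choose a positive integer $\sigma$ such that $L_i=\lambda^{i+1}\sigma$ is an integer multiple of $N$ for $0\le i<k$, and so large that
\begin{equation}\label{eq:sigma}
\frac{\gamma\lambda\sigma}{\eps\sigma+1}>c .
\end{equation}
Let $H$ be a large integer, to be fixed last, and put
\[
\tau=\lambda\sigma\left[\Bigl(\frac{H}{N^2}+2\Bigr)(N+1)+\frac1\eps+1\right].
\]
The three slacks are $1$, $\sigma$ and $\tau$.

\medskip\noindent
{\bf The requests.}
Starting at time $0$, the adversary plays rounds $i=0,\dots,k-1$. Round $i$ has its own \emph{pool} of $m_i=(1-1/N)L_i$ pages. It consists of $H$ consecutive \emph{steps}, each of length $(N+1)L_i$. In each step the adversary does two things.
\begin{itemize}
\item At the start of the step it issues $(N+1/N)L_i$ \emph{bulk} requests, with slack $\tau$, for distinct new pages outside the pools.
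\item At each of the first $L_i$ integer times of the step, it requests a pool page that is not waiting, with slack $\sigma$.
\end{itemize}
If at one of these times every pool page is waiting, the round is \emph{interrupted}. The adversary then issues a stream of length $\lceil m_i/\eps\rceil$ and stops.

\begin{lemma}\label{lem:lazy}
If round $i$ is not interrupted, there is a schedule of speed $1$ for its requests that has value at most $\lambda^{i+1}$ and uses only the slots of that round.
\end{lemma}
\begin{proof}
Treat each step separately. Broadcast each requested pool page once, in the slot of its last request in the step. A pool request then has response time at most $L_i=\lambda^{i+1}\sigma$. At least $(N+1)L_i-m_i=(N+1/N)L_i$ slots of the step remain, and we use them for its bulk requests. These have response time at most $(N+1)L_i\le\lambda^i\tau$.
\end{proof}

\begin{lemma}\label{lem:eager}
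No round is interrupted.
\end{lemma}
\begin{proof}
Suppose round $i$ is interrupted at time $t$. We show that the resulting sequence has $Z^*\le\lambda^i$. Schedule the earlier rounds by Lemma~\ref{lem:lazy}. Serve the pool requests of round $i$, and the stream, on arrival.

For the bulk requests of round $i$, first ignore the stream and imagine that steps of length $(N+1)L_i$ continue forever. Serve the bulk requests in order of arrival, using the last $NL_i$ slots of each step. Each step brings $1+1/N^2$ times as many bulk requests as it serves. So the bulk requests of the $q$-th step are finished by the end of step $\lceil q(1+1/N^2)\rceil$. As $q\le H$, their response time is at most $(H/N^2+2)(N+1)L_i$. Now postpone all bulk broadcasts planned at or after $t$ by the length of the stream, which is at most $(1/\eps+1)L_i$. The response time of a bulk request is then at most
\[
\left[\Bigl(\frac H{N^2}+2\Bigr)(N+1)+\frac1\eps+1\right]L_i=\lambda^i\tau .
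\]
Thus $Z^*\le\lambda^i$.

At time $t$ the algorithm has $m_i\ge\gamma\lambda^{i+1}\sigma$ waiting pages whose requests have slack $\sigma$. By Lemma~\ref{lem:stream} and \eqref{eq:sigma}, its value is at least $m_i/(\eps\sigma+1)>c\lambda^i$. This contradicts $c$-competitiveness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemma~\ref{lem:eager}, all $k$ rounds are completed. Let
\[
\Lambda=\sum_{i=0}^{k-1}L_i=\lambda\sigma\,\frac{\lambda^k-1}{\lambda-1}.
\]
The last round ends at time $t=H(N+1)\Lambda$. By then the adversary has issued $t+H\Lambda/N$ requests, all of them fresh, and the algorithm has begun at most $(1+\eps)t+1$ broadcasts. So the number of waiting pages at time $t$ is at least
\[
D=H\Lambda\Bigl(\frac1N-\eps(N+1)\Bigr)-1,
\]
which is positive for large $H$ because $\gamma>0$. The adversary now issues a stream of length $\lceil D/\eps\rceil$. Lemma~\ref{lem:lazy} gives $Z^*\le\lambda^k$. All slacks are at most $\tau$, so Lemma~\ref{lem:stream} gives $Z\ge D/(\eps\tau+1)$. As $H\to\infty$ we have $\tau/H\to\lambda\sigma(N+1)/N^2$, and therefore
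\[
\frac{D}{\eps\tau+1}\ \longrightarrow\ \frac1\eps\Bigl(\frac{N}{N+1}-\eps N^2\Bigr)\frac{\lambda^k-1}{\lambda-1}
\ \ge\ \frac\gamma\eps\cdot\frac{\lambda^k-1}{\lambda-1}\ >\ c\lambda^k ,
\]
by \eqref{eq:lambda}. For large $H$ this contradicts $c$-competitiveness. Hence every competitive ratio is at least $\gamma\varphi/\eps$.
\end{proof}

\section{Lower Bound for Randomized Algorithms}\label{sec:rand}

We now allow randomization and arbitrary preemption. The adversary cannot see which pages are waiting, so it requests each page of a block twice. Work done between the two requests is wasted. A competitive algorithm must therefore do little of it in some block, and a stream placed in the middle of that block finds the algorithm behind.

Let $L$ and $H$ be positive integers, and put $T=\lceil L/\eps\rceil$ and $\tau=2L+T$. The sequence $\mathcal R$ consists of blocks $q=0,\dots,H-1$. Block $q$ starts at time $t_q=2Lq$ and contains the following requests.
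\begin{itemize}
\item At time $t_q$ there are $L$ bulk requests for new pages, with slack $\tau$.
\item For $0\le i<L$, a new page $p_{q,i}$ is requested at time $t_q+i$ and again at time $t_q+L$, both times with slack $L+1$.
\end{itemize}
The sequence $\mathcal R_q$ consists of the requests of $\mathcal R$ that arrive before time $t_q+L$, followed by a stream of length $T$ starting at $t_q+L$.

\begin{lemma}\label{lem:blocks}
The sequence $\mathcal R$ and all the sequences $\mathcal R_q$ have $Z^*\le1$.
\end{lemma}
\begin{proof}
In a complete block $q$, serve the bulk requests in the first half, and broadcast $p_{q,i}$ in the slot starting at $t_q+L+i$. All response times are at most $L+1$. In the last block of $\mathcal R_q$, serve the pages $p_{q,i}$ and the stream on arrival, and then serve the bulk requests. These finish by time $t_q+2L+T=t_q+\tau$.
\end{proof}

We add to each sequence one request with slack $1$ for a separate page at time $-1$. Every sequence then has $Z^*=1$ exactly, so the optimal value tells the algorithm nothing.

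\begin{proof}[Proof of Theorem~\ref{thm:random}(c)]
Suppose the algorithm has $\mathbb E[Z]\le c$ on all these sequences. Let $X_q$ be the work it does on the pages $p_{q,0},\dots,p_{q,L-1}$ during $[t_q,t_q+L)$. This random variable has the same distribution on $\mathcal R$ and on $\mathcal R_q$.

On $\mathcal R$, block $q$ costs at least $2L+X_q$ units of work, because each second request needs a full unit after it arrives. All of this work is done during $[0,\,2LH+Z\tau]$. Hence
\[
\sum_{q}(2L+X_q)\le(1+\eps)(2LH+Z\tau).
\]
Take $H\ge(1+\eps)c\tau$. Taking expectations, some $q$ has $\mathbb E[X_q]\le2\eps L+1$.

On $\mathcal R_q$, at time $t_q+L$ the algorithm still needs at least $L-X_q$ units of work for requests of slack $L+1$. By Lemma~\ref{lem:stream}, $Z\ge(L-X_q)/(\eps(L+1)+1)$ for every outcome of the random choices. Thus
\[
c\ge\frac{(1-2\eps)L-1}{\eps(L+1)+1},
\]
and letting $L\to\infty$ gives $c\ge1/\eps-2$.
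\end{proof}

\section{Lower Bound When the Speed of the Optimum Is Unknown}\label{sec:speed}

We return to deterministic non-preemptive algorithms and the terminology of Section~\ref{sec:det}. To compete with a much slower optimum, an algorithm must clear its backlog quickly. We show that it can be forced to do so by building up a backlog at a smaller slack, one that is twice as large relative to that slack. Repeating this makes the relative backlog unbounded, while a server of speed $1$ keeps up throughout.

\begin{lemma}\label{lem:tradeoff}
Let $0<\eps\le1/4$. Suppose that a deterministic non-preemptive algorithm of speed $1+\eps$ is $R$-competitive against the optimum of speed $1/2$, where $R\le1/(20\eps)$. Then it has no finite competitive ratio against the optimum of speed $1$.
\end{lemma}
\begin{proof}
Fix $k\ge1$. For $0\le i\le k$, let $\sigma_i=16^{k+1-i}$, and let pool $i$ consist of $m_i=2^i\sigma_i$ pages. The pools are disjoint, and requests for pool $i$ always have slack $\sigma_i$. For $1\le i\le k$ we have $m_i=m_{i-1}/8$ and $m_{i-1}\ge256$.

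We first show that any sequence using only pools $0,\dots,i$ has a schedule of speed $1/2$ and value at most $5\cdot2^i$. Divide time into intervals of length $2$, numbered $1,2,\dots$. Give pool $j$ the intervals whose number is an odd multiple of $2^{i-j}$, and cycle through its pages in those intervals. A broadcast of each page of pool $j$ then begins once every $2\cdot2^{i-j+1}m_j=2^{i+2}\sigma_j$ time units. So its requests have response time at most $2^{i+2}\sigma_j+2\le5\cdot2^i\sigma_j$. It follows that the algorithm has value at most $5R\cdot2^i$ on every such sequence.

The adversary plays phases $0,\dots,k$. We show that at the end of phase $i$ at least $\frac34m_i-2$ pages of pool $i$ are waiting, while a schedule of speed $1$ and value at most $1$ has satisfied all requests so far.

\emph{Phase $0$} occupies $[0,m_0)$. At time $0$ the adversary requests all of pool $0$. At each time $1,\dots,m_0-1$ it requests a page of pool $0$ that is not waiting, if there is one. The schedule of speed $1$ broadcasts each page that was requested again in the slot of its last request, and the other pages in the remaining slots. All response times are at most $m_0=\sigma_0$. Let $t'$ be the last time in $\{1,\dots,m_0-1\}$ at which the whole pool is waiting, or $t'=0$ if there is no such time. At time $t'$ each of the $m_0$ pages needs a new broadcast, and $m_0-1-t'$ fresh requests follow. So the number of waiting pages at time $m_0$ is at least
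\[
m_0+(m_0-1-t')-\bigl((1+\eps)(m_0-t')+1\bigr)\ge\tfrac34m_0-2 .
\]

\emph{Phase $i\ge1$} starts at the time $t$ when phase $i-1$ ends. At each integer time the adversary requests a page of pool $i$ that is not waiting. The phase ends at the first integer time at which all of pool $i$ is waiting. The schedule of speed $1$ serves each of these requests on arrival.

It remains to show that the phase ends. Suppose instead that it issues $T=\lceil 10Rm_{i-1}\rceil$ requests, and stop the sequence there. Since $T\ge5R\cdot2^i\sigma_{i-1}$, the pages of pool $i-1$ that were waiting at time $t$ are all broadcast during $[t,t+T)$. Of the $T$ fresh requests of phase $i$, all but at most $m_i$ also have their broadcasts begun in that interval. Therefore
\[
\tfrac34m_{i-1}-2+T-m_i\le(1+\eps)T+1 .
\]
Using $m_i=m_{i-1}/8$ and $10\eps R\le1/2$, we get $\frac58m_{i-1}\le\eps T+3\le\frac12m_{i-1}+4$. This contradicts $m_{i-1}\ge256$.

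At the end of phase $k$, all $m_k$ pages of pool $k$ are waiting. The adversary now issues a stream of length $\lceil m_k/\eps\rceil$. The whole sequence has $Z^*\le1$, and by Lemma~\ref{lem:stream} the algorithm has value at least $m_k/(\eps\sigma_k+1)\ge2^k$. Since $k$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oblivious}(b)]
If the algorithm has no finite ratio against a server that is slower by a factor $2$, take $\eps=1$. Otherwise let $R\ge1$ bound that ratio, and put $\eps=1/(20R)$. Choose the unit of time so that the algorithm's server has speed $1+\eps$. This rescales arrival times and slacks together and changes no values. The algorithm is $R$-competitive against speed $(1+\eps)/2$, and hence against speed $1/2$. By Lemma~\ref{lem:tradeoff} it has no finite ratio against speed $1$.
\end{proof}

\section{Conclusion}

With speed $1+\eps$, the optimal competitive ratio for maximum delay factor and its weighted variants is $\Theta(1/\eps)$ for $\eps\le1$, for unit-sized pages and for arbitrary sizes. For deterministic algorithms that do not interrupt packets, the leading constant is the golden ratio. When the optimal value is known, it is $1$.

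Two leading constants remain undetermined. For randomized algorithms the constant lies between $1$ and $1/\ln2$. For deterministic algorithms that may preempt at any instant, it lies between $1$ and $\varphi$. It is also open whether randomization or unrestricted preemption allows one algorithm to compete with every slower server, since the proof of Theorem~\ref{thm:oblivious}(b) uses both determinism and the indivisibility of a broadcast.

\end{document}
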